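\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}

\newcommand{\gl}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\up}[1]{\langle #1\rangle}

\begin{document}

\title{Expectation thresholds vs.\ fractional expectation thresholds: asymptotically lossless rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

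\begin{abstract}
We show that a fractional cover can be rounded with a loss that is subexponential in the sizes of its sets. As a result, the constant in Talagrand's comparison of the two expectation thresholds, recently established by OpenAI and lowered to $34$ by Fischer and Person, can be replaced by $1+\eps$ at the price of a bounded factor in the cost. If the fractional cover uses only sets of size at least $r$, the constant can be replaced outright by $1+O(\log\log r/\log r)$. An example shows that the best possible error term here is $r^{-o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about how much must be lost in rounding a fractional cover. Talagrand conjectured, and it is now known, that a constant factor in the density is enough. We show that the factor is asymptotically $1$. We begin with the definitions.

Let $V$ be a finite set and $p>0$. For $\cG\sub 2^V$, let $\up{\cG}$ be the family of subsets of $V$ that contain a member of $\cG$. For $\gl:2^V\to[0,\infty)$, write $\gl[I]=\sum_{S\sub I}\gl_S$. We call $\cG$ a \emph{cover} of $\cF\sub 2^V$ if $\cF\sub\up{\cG}$, and $\gl$ a \emph{fractional cover} of $\cF$ if $\gl[I]\ge1$ for all $I\in\cF$. Their \emph{costs} are
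\[
w_p(\cG)=\sum_{S\in\cG}p^{|S|}\qquad\text{and}\qquad w_p(\gl)=\sum_S\gl_Sp^{|S|}.
\]
Let $c_p(\cF)$ and $c_p^*(\cF)$ be the least costs of a cover and of a fractional cover. The family $\cF$ is \emph{$p$-small} if $c_p(\cF)\le1/2$, and \emph{weakly $p$-small} if $c^*_p(\cF)\le 1/2$. For a nontrivial increasing $\cF$, the largest $p$ with these properties are the \emph{expectation threshold} $q(\cF)$ and the \emph{fractional expectation threshold} $q_f(\cF)$.

Talagrand \cite[Conjecture 6.3]{Tal} conjectured that there is a universal $L$ with
\begin{equation}\label{LT}
q_f(\cF)\le L\,q(\cF).
\end{equation}
After the special cases in \cite{DK,FKP}, Dubroff, Kahn and Park \cite{DKP} showed that a fractional cover supported on sets of size at most $r$ can be rounded with a loss of $O(r^3)$ in $p$, and Pham \cite{Pham} independently obtained $O(\log r)$. General bounds with slowly growing losses were given in \cite{Pham,Park,FW}, and the conjecture was then proved by OpenAI \cite{OAI}, with $L=25\cdot512^4$. Fischer and Person \cite{FP2} refined that proof to get $L=34$, and showed that $L$ must be at least $6/5$. (They also report unverified, computer-assisted bounds of about $1.305$ and $3.698$ for the optimal $L$.)

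These results charge a set $S$ of the fractional cover $L^{|S|}$ times its original cost. Our main result is that $e^{o(|S|)}$ suffices. With natural logarithms, put
\[
\delta(s)=\frac{\log\log(s+16)}{\log(s+16)},\qquad \psi(s)=e^{20s\delta(s)},\qquad w_p^\psi(\gl)=\sum_S\gl_S\,\psi(|S|)\,p^{|S|}.
\]

\begin{thm}\label{MT}
There is a universal $C$ such that, for every finite $V$, every $p\in(0,1]$, every $\cF\sub2^V$ and every fractional cover $\gl$ of $\cF$,
\[
c_p(\cF)\le C\,w_p^\psi(\gl).
\]
\end{thm}

For $r\ge1$, let $J(r)$ be the infimum of those $J$ for which the following always holds: if $\cF$ has a fractional cover $\gl$ supported on sets of size \emph{at least} $r$, with $w_{Jp}(\gl)\le1/2$, then $\cF$ is $p$-small. Weight on the empty set can be removed by rescaling (see \cite{DKP}), so $J(1)$ is the optimal $L$ in \eqref{LT}.

\begin{cor}\label{cor}
\leavevmode
\begin{enumerate}
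\item[(a)] For each $\eps>0$ there is a $C_\eps$ such that $c_p(\cF)\le C_\eps\, c^*_{(1+\eps)p}(\cF)$ for all $\cF$ and $p\in(0,1]$.
\item[(b)] There is a universal $K$ such that $J(r)\le1+K\delta(r)$ for all $r\ge1$.
\end{enumerate}
\end{cor}

The case $r=1$ of (b) is \eqref{LT}, of which we thus obtain a different proof. Our constants are very large, and we do not improve the bound $34$ on $J(1)$. What the corollary shows is that a gap between $q$ and $q_f$ is always due to sets of bounded size. For instance, by (a), $q_f(\cF)/q(\cF)\to1$ along any sequence of families whose fractional expectation threshold is sharp, in the sense that $c^*_{(1-\eps)q_f}(\cF)\to0$ for each fixed $\eps \in (0,1)$. Also, by Theorem~\ref{MT} and linear programming duality, every $\cF$ that is not $p$-small supports a probability measure giving mass at most $2C\psi(|S|)p^{|S|}$ to the supersets of each $S$. By comparison, plain randomized rounding \cite{FP1} multiplies the cost by about $|V|$, so it gives a loss of $1+o(1)$ only when $r\gg\log|V|$.

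It is natural to hope that (a) holds with $\eps=0$, or at least that $\psi$ can be replaced by a polynomial. In fact $\psi(s)$ cannot even be replaced by $\exp(s^{1-\eps})$.

\begin{thm}\label{LB}
For every large enough $r$ there are a $p$ and an increasing $\cF$ that is not $p$-small, but has a fractional cover $\gl$, supported on sets of size $r$, with
\[
w_p(\gl)\le\tfrac12\exp\big(-re^{-5\sqrt{\log r}}\big).
\]
\end{thm}

So for large $r$ we have
\[
e^{-5\sqrt{\log r}}\le J(r)-1= O\Big(\frac{\log\log r}{\log r}\Big).
\]
That is, $J(r)$ tends to $1$, but more slowly than any power of $r$. We do not know the exact rate.

The proof of Theorem~\ref{MT} is self-contained and rests on two lemmas. The first says that for families of small sets the integrality gap is polynomial, with no change in $p$.

\begin{lem}\label{bounded}
Let $N$ be a positive integer. If all members of $\cB\sub2^V$ have size at most $N$, then $c_p(\cB)\le6N^3c_p^*(\cB)$.
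\end{lem}

The second rounds part of a family and leaves a remainder with a much cheaper fractional cover.

\begin{lem}\label{step}
There is an integer $r_0\ge2$ for which the following holds whenever $r\ge r_0$ and $p\in(0,1]$. If $g$ is a fractional cover of $\cF$ supported on sets of size at most $r$, then there are a family $\cG$ and a fractional cover $g'$ of $\cF\sm\up{\cG}$ with
\[
w_p(\cG)\le r^{-2}\psi(r)\,w_p(g)\qquad\text{and}\qquad w_p^\psi(g')\le r^{-3}w_p^\psi(g).
\]
\end{lem}

Lemma~\ref{bounded} combines randomized rounding, as in \cite{FP1}, with the minimal fragments of Park and Pham \cite{PP}, in the manner of the double sampling argument for $\eps$-nets \cite{HW}. The scheme of buying sets of high degree, multiplying fractional covers and iterating on the remainder appears in the $\log^*$ bound of Fang and Wang \cite{FW}. The main new ingredient is the short list of ``kernels'' in Section~\ref{secstep}. It is obtained by conditioning on a few elements, in the spirit of correlation rounding \cite{RT}. The example for Theorem~\ref{LB} uses Taylor coefficients of polynomials, as multiplicity codes do \cite{KSY}.

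From now on we drop the subscript $p$ from $w_p$ and $w_p^\psi$.

\section{Proofs of Theorem~\ref{MT} and Corollary~\ref{cor}}

Since $16>e^e$, the function $\delta$ is decreasing on $[0,\infty)$ and at most $1/e$, while $s\delta(s)$ is increasing. Hence $\psi$ is increasing, $\psi\ge1$, and
\begin{equation}\label{lip}
\psi(s+k)\le\Lambda^k\psi(s)\quad(s,k\ge0),\qquad\text{where }\Lambda=e^8.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{MT}, given Lemma~\ref{step}]
Write $\gl=\sum_{r\ge r_0}\gl^{(r)}$, where $\gl^{(r_0)}$ is the restriction of $\gl$ to sets of size at most $r_0$ and, for $r>r_0$, $\gl^{(r)}$ is its restriction to sets of size $r$. As $\sum_{r\ge r_0}r^{-2}<1$, the families $\{I\in\cF:r^2\gl^{(r)}[I]\ge1\}$ have union $\cF$. Apply Lemma~\ref{step} to each of them, with $g=r^2\gl^{(r)}$. Taking the union of the resulting families and the sum of the resulting fractional covers, we get a family $\cG$ and a fractional cover $\gl'$ of $\cF\sm\up\cG$ with
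\[
w(\cG)\le\sum_r\psi(r)w(\gl^{(r)})\le\psi(r_0)w^\psi(\gl),\qquad
w^\psi(\gl')\le\sum_r r^{-1}w^\psi(\gl^{(r)})\le\tfrac12w^\psi(\gl).
\]
Repeat with $\cF\sm\up\cG$ and $\gl'$. A fractional cover of a nonempty family costs at least $p^{|V|}$, so after finitely many rounds nothing remains. The families chosen along the way cover $\cF$ at total cost at most $2\psi(r_0)w^\psi(\gl)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (a), take $C_\eps=C\sup_s\psi(s)(1+\eps)^{-s}$. For (b), we may assume $C\ge1$; let $K=e^{20}C^3$. For $s\ge r\ge1$ we have $s\delta(s)\ge\delta(1)>1/3$, so
\[
C\psi(s)\le K^{s\delta(s)}\le K^{s\delta(r)}\le(1+K\delta(r))^s,
\]
the last step by convexity. Now apply Theorem~\ref{MT}.
\end{proof}

\section{Proof of Lemma~\ref{bounded}}

Let $W$ contain each element of $V$ independently with probability $Np/(1+Np)$.

\begin{obs}\label{frag}
If all members of $\cB'$ have size at most $N$, then $c_p(\cB')\le e\,\pr(W\in\up{\cB'})$.
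\end{obs}

\begin{proof}
For $Y\sub V$, let $\cG(Y)$ consist of the minimal members of $\{B\sm Y:B\in\cB'\}$. This is a cover of $\cB'$. For each $Z\in\up{\cB'}$ fix some $B_Z\in\cB'$ with $B_Z\sub Z$. If $T\in\cG(Y)$, then $Z=Y\cup T$ lies in $\up{\cB'}$, and $B_Z\sm Y\sub T$, so $T\sub B_Z$ by minimality. The pair $(Z,T)$ determines $Y$, and $\pr(W=Y)p^{|T|}=\pr(W=Z)N^{-|T|}$. Therefore
\[
\E\,w(\cG(W))\le\sum_{Z\in\up{\cB'}}\pr(W=Z)\sum_{T\sub B_Z}N^{-|T|}\le(1+1/N)^N\,\pr(W\in\up{\cB'}).\qedhere
\]
\end{proof}

Let $h$ be a fractional cover of $\cB$, and put $\cH=\{R:|R|\le N,\ h_R\ge2^{-N-1}\}$. The members of $\cH$ inside any $B\in\cB$ have total weight at least $1/2$. It is enough to cover their union in place of $B$, so we may assume that each $B\in\cB$ is a union of at least one and at most $N$ members of $\cH$.

Let $M=N^2\log(4N)$. Form $\cG$, independently of $W$, by taking each $R\in\cH$ independently with probability $\min\{1,2Mh_R\}$. Then $\E\,w(\cG)\le2Mw(h)$, and each $B\in\cB$ lies in $\cB'=\cB\sm\up\cG$ with probability at most $e^{-M}$.

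Let $X$ be the number of members of $\cH$ contained in $W$. Then $W$ contains at most $X^N$ members of $\cB$, so
\[
\pr(W\in\up{\cB'}\mid W)\le\min\{1,X^Ne^{-M}\}\le Xe^{-M/N}=X(4N)^{-N}.
\]
Also $\E X\le\sum_{R\in\cH}(Np)^{|R|}\le N^N2^{N+1}w(h)$. Hence $\pr(W\in\up{\cB'})\le w(h)$, and Observation~\ref{frag} gives
\[
c_p(\cB)\le\E\big[w(\cG)+c_p(\cB')\big]\le(2M+e)w(h)\le6N^3w(h).
\]
This proves the lemma.\qed

\section{Proof of Lemma~\ref{step}}\label{secstep}

Call $S$ an \emph{edge} if $g_S>0$. The idea is to sample edges inside a given $I\in\cF$ one after another, and to look at how each meets the union of its predecessors. We will give every edge a short list of candidates for this intersection, called kernels, that does not depend on $I$. If the kernels carry much weight inside a small subset of $I$, then Lemma~\ref{bounded} applies. If not, long sequences of edges provide a very cheap fractional cover.

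Throughout this section $r$ is larger than a suitable absolute constant. Set
\[
x=r^{0.6},\qquad\rho=\log^2r,\qquad\ell=\Big\lceil\frac{\log r}{8\log\log r}\Big\rceil,\qquad
N=\big\lceil e^{7r^{0.9}}\big\rceil,\qquad\sigma=e^{-4r/\log r},
\]
and $t_i=x(10\rho)^i$ for $0\le i\le\ell$. Since $(10\rho)^\ell=r^{1/4+o(1)}$, we have $x\le t_i\le r^{0.9}$. Call a set \emph{short} if its size is at most $\sqrt r$; an edge has at most $(r+1)^{\sqrt r}$ short subsets. We write $A+v$ for $A\cup\{v\}$.

For $D\sub V$ and $A\sub X\sub V$, let
\[
d(D)=\sum_{S\supseteq D}g_Sp^{|S\sm D|}\qquad\text{and}\qquad
\Phi_X(A)=\sum_{A\sub D\sub X}r^{-|D|}d(D).
\]
Note that $\Phi_X(A)$ increases with $X$, and that $\Phi_S(A)>0$ if $S$ is an edge. Since $d(D)=0$ for $|D|>r$,
\begin{equation}\label{sumphi}
\sum_{v\in X}\Phi_X(A+v)\le r\,\Phi_X(A).
\end{equation}

For an edge $S$, a short $A\sub S$ and $0\le i\le\ell$, put
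\[
H_i(S,A)=\{v\in S:\Phi_S(A+v)\ge e^{-t_i}\Phi_S(A)\}.
\]
These sets increase with $i$. Call $R$ a \emph{kernel} of $S$ if, for some short $A\sub S$ and some $i<\ell$,
\[
H_i(S,A)\sub R\sub H_{i+1}(S,A)\qquad\text{and}\qquad|H_{i+1}(S,A)\sm H_i(S,A)|\le2r/\ell.
\]
The set $\cK(S)$ of kernels of $S$ satisfies
\begin{equation}\label{kernels}
|\cK(S)|\le(r+1)^{\sqrt r}\,\ell\,2^{2r/\ell}\le e^{12r\delta(r)},
\end{equation}
because $16\log2<12$. Finally, define
\[
h_R=\sum_{S:\,R\in\cK(S)}g_Sp^{|S\sm R|},\qquad
\cB=\{B:|B|\le N,\ h[B]\ge\sigma\},\qquad\cD=\{D:d(D)>2^r\}.
\]

\begin{obs}
There is a cover $\cG$ of $\cB\cup\cD$ with $w(\cG)\le r^{-2}\psi(r)w(g)$.
\end{obs}

\begin{proof}
We have $\sum_Dp^{|D|}d(D)\le2^rw(g)$, so $w(\cD)\le w(g)$. By \eqref{kernels}, $w(h)\le e^{12r\delta(r)}w(g)$. As $h/\sigma$ is a fractional cover of $\cB$, Lemma~\ref{bounded} gives
\[
c_p(\cB)\le6N^3\sigma^{-1}e^{12r\delta(r)}w(g)\le e^{13r\delta(r)}w(g).
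\]
Adding the two bounds proves the observation.
\end{proof}

Fix such a $\cG$. It remains to find $g'$. Note that a set outside $\up\cG$ contains no member of $\cB\cup\cD$. Say that an edge $S\sub I$ is \emph{typical in $I$} if
\[
\Phi_I(A)\le e^x\Phi_S(A)\quad\text{for all short }A\sub S.
\]
Let $\cF_1$ consist of those $I\in\cF\sm\up\cG$ in which the edges that are not typical have total weight at least $1/2$, and let $\cF_2$ be the rest of $\cF\sm\up\cG$. We will take $g'=g_1+g_2$, with $g_1$ and $g_2$ given by Claims~\ref{c1} and~\ref{c3}.

\begin{claim}\label{c1}
$\cF_1$ has a fractional cover $g_1$ with $w^\psi(g_1)\le r^{-4}w^\psi(g)$.
\end{claim}

\begin{proof}
For each edge $S$, each short $A\sub S$ and each $D\supseteq A$, add weight
\[
2e^{-x}g_S\,\frac{r^{-|D|}d(D)}{\Phi_S(A)}
\]
to the set $S\cup D$, and let $g_1$ be the result. For $I\in\cF_1$,
\[
g_1[I]=2e^{-x}\sum_{\text{edges }S\sub I}g_S\sum_{\text{short }A\sub S}\frac{\Phi_I(A)}{\Phi_S(A)}\ge1.
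\]
To bound the cost, fix $S$ and $A$, and write $D_0=D\cap S$ and $D_1=D\sm S$. For each $D_0$,
\[
\sum_{D_1\sub V\sm S}(\Lambda p/r)^{|D_1|}d(D_0\cup D_1)
=\sum_{S'\supseteq D_0}g_{S'}p^{|S'\sm D_0|}(1+\Lambda/r)^{|S'\sm S|}\le e^\Lambda d(D_0).
\]
Together with \eqref{lip}, this gives
\[
\sum_{D\supseteq A}r^{-|D|}d(D)\,\psi(|S\cup D|)\,p^{|S\cup D|}\le e^\Lambda\psi(|S|)p^{|S|}\Phi_S(A).
\]
Thus $w^\psi(g_1)\le2e^{\Lambda-x}(r+1)^{\sqrt r}w^\psi(g)\le r^{-4}w^\psi(g)$.
\end{proof}

The next claim says that, after conditioning on a suitable short set, a typical edge can tell roughly which of its elements are popular in $I$.

\begin{claim}\label{c2}
For each $I\in\cF_2$ there are a short set $A$, a probability measure $\nu$ on the edges $S$ with $A\sub S\sub I$, an index $i<\ell$ and a set $B\sub I$ such that, with $u(v)=\nu(\{S:v\in S\})$:
\begin{enumerate}
\item[(a)] $\nu(S)\le2e^{3r/\log r}g_S$ for all $S$;
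\item[(b)] $|B|\le re^{2t_i}$;
\item[(c)] if $\nu(S)>0$, then $H_i(S,A)\sub B$, and $u(v)\le e^{-9t_i}$ for all $v\in S\sm H_{i+1}(S,A)$;
\item[(d)] $|H_{i+1}(S,A)\sm H_i(S,A)|\le2r/\ell$ with $\nu$-probability at least $1/2$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $\mu$ be the probability measure proportional to $g$ on the edges typical in $I$. These edges have total weight at least $1/2$, so $\mu(S)\le2g_S$. For $A\sub I$ put $m(A)=\mu(\{S:A\sub S\})$. Since $d(S)\ge g_S$, we have $\Phi_I(A)\ge r^{-r}m(A)/2$. Since $I$ contains no member of $\cD$, any typical $S$ gives
\[
\Phi_I(\emptyset)\le e^x\Phi_S(\emptyset)\le e^x2^r(1+1/r)^r.
\]
Hence
\begin{equation}\label{range}
\Phi_I(A)\ge r^{-2r}m(A)\Phi_I(\emptyset)\qquad\text{for all }A\sub I.
\end{equation}

Among the sets $A$ with $m(A)>0$, fix one that maximizes
\[
m(A)^\rho\,e^{-x|A|}/\Phi_I(A).
\]
Comparing $A$ with $\emptyset$ and using \eqref{range}, we get $m(A)^{\rho-1}e^{-x|A|}\ge r^{-2r}$. So
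\[
|A|\le\frac{2r\log r}{x}\le\sqrt r-1\qquad\text{and}\qquad\log\frac1{m(A)}\le\frac{2r\log r}{\rho-1}\le\frac{3r}{\log r}.
\]
Let $\nu$ be $\mu$ conditioned on $\{S\supseteq A\}$. Then (a) holds, and $u(v)=m(A+v)/m(A)$. For each $S$ the $\ell$ sets $H_{i+1}(S,A)\sm H_i(S,A)$ are disjoint, so for some $i$ their $\nu$-average size is at most $r/\ell$. Fix this $i$. Markov's inequality gives (d).

For $v\in I$ let $f(v)=\Phi_I(A+v)/\Phi_I(A)$, and put $B=\{v\in I:f(v)\ge e^{-2t_i}\}$. Then (b) follows from \eqref{sumphi}. Comparing $A$ with $A+v$ shows that
\begin{equation}\label{pin}
u(v)^\rho\le e^xf(v)\qquad\text{for all }v\in I.
\end{equation}
Now suppose $\nu(S)>0$ and $v\in S$. As $S$ is typical and both $A$ and $A+v$ are short,
\[
e^{-x}\,\frac{\Phi_S(A+v)}{\Phi_S(A)}\le f(v)\le e^x\,\frac{\Phi_S(A+v)}{\Phi_S(A)}.
\]
If $v\in H_i(S,A)$, then $f(v)\ge e^{-x-t_i}$, so $v\in B$. If $v\notin H_{i+1}(S,A)$, then \eqref{pin} gives $u(v)^\rho\le e^{2x-10\rho t_i}\le e^{-9\rho t_i}$. This is (c).
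\end{proof}

\begin{claim}\label{c3}
$\cF_2$ has a fractional cover $g_2$ with $w^\psi(g_2)\le r^{-4}w^\psi(g)$.
\end{claim}

\begin{proof}
For $i<\ell$ let $j_i=\lceil e^{3t_i}\rceil$ and $n_i=j_i^2$, so that $rn_i\le N$. When $i$ is fixed we write $t,j,n$ for $t_i,j_i,n_i$. For a sequence of edges $S_1,\dots,S_n$, put $T_k=S_1\cup\dots\cup S_k$ (with $T_0=\emptyset$). Call the sequence \emph{$i$-good} if $T_n\notin\up\cG$ and
\[
S_{k+1}\cap T_k\in\cK(S_{k+1})\qquad\text{for all }j\le k<n.
\]
For each $i$ and each $i$-good sequence, add weight $(8e^{3r/\log r})^n\prod_kg_{S_k}$ to $T_n$, and let $g_2$ be the result.

We first check that $g_2[I]\ge1$ for $I\in\cF_2$. Take $A,\nu,i,B$ from Claim~\ref{c2}, and choose $S_1,\dots,S_n$ independently according to $\nu$. Then $T_n\sub I$, so $T_n\notin\up\cG$. By (b),
\[
\E\sum_{v\in B\sm T_j}u(v)=\sum_{v\in B}u(v)(1-u(v))^j\le|B|/j\le1/16.
\]
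So with probability at least $1/2$ we have $\sum_{v\in B\sm T_j}u(v)\le1/8$. Condition on any $S_1,\dots,S_k$, with $j\le k<n$, for which this holds, and consider the following events for $S=S_{k+1}$:
\begin{itemize}
\item $|H_{i+1}(S,A)\sm H_i(S,A)|\le2r/\ell$, which fails with probability at most $1/2$ by (d);
\item $S\cap B\sub T_k$, which fails with probability at most $1/8$;
\item $u(v)>e^{-9t}$ for all $v\in S\cap T_k$, which fails with probability at most $rne^{-9t}\le1/8$.
\end{itemize}
When all three hold, (c) gives $H_i(S,A)\sub S\cap T_k\sub H_{i+1}(S,A)$, so $S\cap T_k$ is a kernel of $S$. The sequence is therefore $i$-good with probability at least $\frac12\cdot4^{-(n-j)}\ge4^{-n}$. By (a), this implies $g_2[I]\ge1$.

To bound the cost, let $T\notin\up\cG$ with $|T|\le N$. Since $T$ contains no member of $\cD$ and is not in $\cB$,
\[
\sum_Sg_Sp^{|S\sm T|}\le\sum_{D\sub T,\ |D|\le r}d(D)\le2^r(N+1)^r\le e^{r^2},
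\qquad
\sum_{S:\,S\cap T\in\cK(S)}g_Sp^{|S\sm T|}\le h[T]<\sigma.
\]
Fix $i$, write $p^{|T_n|}=\prod_kp^{|S_k\sm T_{k-1}|}$, and sum over $S_n,S_{n-1},\dots,S_1$ in turn. We use the second bound for $k>j$ and the first for $2\le k\le j$, while the sum over $S_1$ is at most $w(g)$. So the $i$-good sequences contribute at most
\begin{equation}\label{contrib}
\psi(rn)\,(8e^{3r/\log r})^n\,e^{r^2j}\,\sigma^{n-j}\,w(g)
\end{equation}
to $w^\psi(g_2)$. As $n=j^2$ and $j\ge e^x$, we have $e^{r^2j}\sigma^{-j}\le e^n$. We also have $\delta(rn)\le(\log x)/x$, whence $\psi(rn)\le e^{n\sqrt r}$. Thus \eqref{contrib} is at most
\[
\exp\big(n(\sqrt r+\log8+1-r/\log r)\big)\,w(g)\le e^{-r}w(g).
\]
Summing over $i<\ell$ and using $w(g)\le w^\psi(g)$ proves the claim, and with it Lemma~\ref{step}.
\end{proof}

\section{Proof of Theorem~\ref{LB}}

The notation of Section~\ref{secstep} is no longer in force. Let $n$ be a large integer, let $k=2^n$ and $m=k^n$, and let $\FF$ be the field with $2k$ elements. Let $P$ and $Q$ be the spaces of polynomials in $n$ variables over $\FF$ with all individual degrees less than $k$ and less than $2k$, respectively. A product of two members of $P$ lies in $Q$. Let $A\sub\FF^n$ be the $n$th Cartesian power of a $k$-element subset of $\FF$. Evaluation identifies $P$ with the functions $A\to\FF$, and $Q$ with the functions $\FF^n\to\FF$.

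For a polynomial $f$ and $a\in A$, let $f_{a,s}$ be the homogeneous part of degree $s$ of $f(a+X)$. Put $d=n(k-1)$ and $\ell=2d+3$. The \emph{word} of a pair $(f,g)\in P\times Q$ at $a$ is the sequence of $\ell$ letters
\[
g_{a,0},\ f_{a,0},\ g_{a,1},\ f_{a,1},\ \dots,\ g_{a,d},\ f_{a,d},\ 0.
\]
This word determines $f$.

Let $r_n=(n+1)(2k)^{n+1}+m\ell$, so that $2^{n^2}\le r_n\le2^{n^2+3n}$ for large $n$. Given a large $r$, we take the largest $n$ with $r_n\le r$. Then
\begin{equation}\label{mr}
m/r\ge2^{-5n-4}\qquad\text{and}\qquad n\le\sqrt{\log_2r}.
\end{equation}

Let $N$ be a multiple of $6$, large in terms of $r$, and let $p=1/N$. The set $V$ is a disjoint union of \emph{classes}, of three kinds.
\begin{itemize}
\item For each $b\in\FF^n$, $\gamma\in\FF$, $1\le i\le n+1$ and $y\in\FF$, there is a \emph{pool class} $V(b,\gamma,i,y)$ of size $N$.
\item For each $a\in A$ there is a rooted tree with levels $0,\dots,\ell$, whose nodes other than the root belong to $V$. For each possible value of the $j$th letter of a word, every node at level $j-1$ has a class of $\theta_jN$ children labeled by that value. The numbers $\theta_j$ are in the table below.
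\item There are $r-r_n$ \emph{spare classes} of size $N$.
\end{itemize}
\[
\begin{array}{l|ccc}
 & j\text{ odd},\ j<\ell & j\text{ even} & j=\ell\\ \hline
\theta_j & 3/2 & 4/3 & 3\\
\kappa_j(0) & 2 & 1 & 4\\
\kappa_j(1) & 1 & 2 & 3
\end{array}
\]
An \emph{edge} is obtained by choosing a pair $(f,g)\in P\times Q$ and then taking one element of $V(b,\gamma,i,g(b)-\gamma f(b))$ for each $(b,\gamma,i)$, one element of each spare class and, in the tree of each $a$, a path through levels $1,\dots,\ell$ whose labels spell the word of $(f,g)$ at $a$. An edge has size $r$, and its pool elements determine $(f,g)$. So the number of edges is $Zp^{-r}$, where
\[
Z=|P|\,|Q|\,(3\cdot2^{d+1})^m.
\]
Let $\cF$ consist of the sets containing at least $M=\frac12Z(4/3)^{m/3}$ edges. Giving each edge weight $1/M$ defines a fractional cover of cost $2(3/4)^{m/3}$. By \eqref{mr} and $\sqrt{\log2}<1$, this satisfies the bound in the theorem. We must show that $\cF$ is not $p$-small, and do so with a random set $I$.

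Choose $\tau\in P$ with the values $\tau(a)$, $a\in A$, independent and uniform in $\{0,1\}$. Independently choose $\xi\in Q$ uniformly, and let $U=\{(f,\tau f+\xi):f\in P\}$. A \emph{draw} from a class is a uniformly random element of it, and all draws are independent. The set $I$ consists of the elements obtained from the following draws.
\begin{itemize}
\item For each $b$ and $i$, draw twice from $V(b,\tau(b),i,\xi(b))$, and once from each $V(b,\gamma,i,y)$ with $\gamma\ne\tau(b)$. Draw once from each spare class.
\item In the tree of $a$, call a class \emph{eligible} if the labels from the root down to it, including its own, begin the word at $a$ of some member of $U$. For $j=1,\dots,\ell$ in turn, draw $\kappa_j(\tau(a))$ times from each eligible class at level $j$ whose parent is the root or has been drawn.
\end{itemize}
The reason for using polynomials is that every $(f,g)\in U$ satisfies
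\[
g_{a,s}=\tau(a)f_{a,s}+\sum_{s'<s}\tau_{a,s-s'}f_{a,s'}+\xi_{a,s}.
\]
So, given $\tau$ and $\xi$, in the tree of $a$:
\begin{equation}\label{tie}
\begin{split}
&\text{if $\tau(a)=0$, a node at an even level has at most one eligible class of children;}\\
&\text{if $\tau(a)=1$, a node at an odd level has at most one eligible class of children.}
\end{split}
\end{equation}
Call the nodes at level $\ell$ \emph{terminal}.

\begin{claim}\label{spread}
Every $T\sub V$ satisfies $\pr(T\sub I)\le(4/3)^mp^{|T|}$. If $T$ has no terminal node, then $\pr(T\sub I)\le p^{|T|}$.
\end{claim}

\begin{proof}
Adding to $T$ the ancestors (in $V$) of its tree nodes does not change the event $\{T\sub I\}$ and adds no terminal node, so we may assume they are present. If we draw $\kappa$ times from a class of size $\theta N$, then $s$ given elements all appear with probability at most $p^s$ times
\[
\kappa(\kappa-1)\cdots(\kappa-s+1)\,\theta^{-s}.
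\]
We call this the \emph{factor} of the class, with $s$ the number of its elements in $T$.

Let $T'$ be the part of $T$ outside the trees, and condition on $\tau$. The values $\xi(b)$ are independent and uniform. Pool and spare classes with one draw have factor at most $1$. For each $b$, the $n+1$ classes with two draws have factor at most $2$ each. But if $T$ meets some $V(b,\tau(b),i,y)$, then $T\sub I$ forces $\xi(b)=y$, which has probability $2^{-n-1}$. Hence $\pr(T'\sub I\mid\tau)\le p^{|T'|}$.

Now let $T_a$ be the part of $T$ in the tree of $a$, and condition on $\tau$ and $\xi$. We may assume $T_a$ meets only eligible classes, since otherwise $T_a\not\sub I$. Together with the root, $T_a$ forms a tree. Let $\alpha_a$ be the number of its leaves at even levels (the root is one if $T_a=\emptyset$), and $\beta_a$ the number of its nonterminal leaves at odd levels.

If $\tau(a)=0$, each node of $T_a$ at an even level gives a factor $3/4$. By \eqref{tie}, the children of each non-leaf at an even level, including the root, lie in one class, which has factor at most $4/3$. So the product of the factors is at most $(4/3)^{1-\alpha_a}$.

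If $\tau(a)=1$, each nonterminal node at an odd level gives a factor $2/3$. By \eqref{tie}, its children, if any, lie in one class, which has factor at most $3/2$. Terminal classes have factor at most $1$. So the product is at most $(2/3)^{\beta_a}$.

These bounds depend on $(\tau,\xi)$ only through $\tau(a)$, and the parts of $I$ are independent given $(\tau,\xi)$. Averaging over $\xi$ and then over $\tau$ gives
\[
\pr(T\sub I)\le p^{|T|}\prod_{a\in A}\frac{(4/3)^{1-\alpha_a}+(2/3)^{\beta_a}}2.
\]
Each term of the product is at most $4/3$. If $T$ has no terminal node, then $\alpha_a+\beta_a\ge1$ for all $a$, and each term is at most $1$.
\end{proof}

Let $\cG$ be any family with $w(\cG)\le1/2$. By Claim~\ref{spread}, with probability at least $1/2$ every member of $\cG$ contained in $I$ has a terminal node. Each of the following also holds with probability at least $0.9$:
\begin{itemize}
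\item $I$ contains at most $2^m$ members of $\cG$ (by Claim~\ref{spread} and Markov's inequality);
\item $m_0:=|\{a\in A:\tau(a)=0\}|\ge m/3$;
\item no element is drawn twice (since the number of draws is bounded in terms of $r$, and $N$ is large).
\end{itemize}
Fix an outcome with all four properties. Each of the $|P|$ members of $U$ gives rise to exactly
\[
2^{(n+1)|\FF|^n}\,(4\cdot2^{d+1})^{m_0}\,(3\cdot2^{d+1})^{m-m_0}=(4/3)^{m_0}Z/|P|
\]
edges inside $I$. Delete from $I$ one terminal node of each member of $\cG$ contained in $I$. A terminal node determines $f$, so this affects the edges of at most $2^m\le|P|/2$ members of $U$. What is left of $I$ therefore contains at least $M$ edges and no member of $\cG$. So $\cG$ does not cover $\cF$, and $\cF$ is not $p$-small.\qed

\end{document}
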